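\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{The Integrability of Generalized Camassa-Holm Equations with an Arbitrary First-Order Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\bf Abstract}\\
We classify the integrable equations $u_t-u_{xxt}=\partial_x(\delta\mathcal H/\delta u)$ whose Hamiltonian density is an arbitrary analytic function of $u$ and $u_x$. No homogeneity or nondegeneracy is assumed. If such an equation has one formal symmetry besides translations, or one formal conservation law besides mass, momentum and energy, then it is the combined CH and modified CH equation, the Degasperis-Procesi equation for $2u\pm u_x$, or a Hopf equation for $u\pm u_x$. In particular, the generalized CH equation with power $p\neq0,1$ has no such symmetry or conservation law, and no formal bi-Hamiltonian structure.
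\end{minipage}
\end{center}

\section{Introduction}

The Camassa-Holm (CH) equation
\begin{equation}
u_t-u_{xxt}=3uu_x-2u_xu_{xx}-uu_{xxx}
\end{equation}
models waves on shallow water, has peaked solitons, and carries two compatible Hamiltonian structures \cite{CH,FF}. One of them survives in the family
\begin{equation}\label{gch}
u_t-u_{xxt}=\tfrac12(p+1)(p+2)u^pu_x-\tfrac12p(p-1)u^{p-2}u_x^3-2pu^{p-1}u_xu_{xx}-u^pu_{xxx},
\end{equation}
studied in \cite{HK,ARGB}. Anco, Recio, Gandarias and Bruz\'on \cite{ARGB} asked whether it is integrable for some $p\neq1$. It is the case $\epsilon=1$, $h(u,y)=\frac12u^p(u^2+y^2)$ of
\begin{equation}\label{main}
(1-\epsilon^2\partial_x^2)u_t=\partial_x\frac{\delta\mathcal H}{\delta u},\qquad \mathcal H=\int h(u,\epsilon u_x)\,dx.
\end{equation}
Throughout, $h(u,y)$ is any function analytic near $\mathcal I\times\{0\}$, where $\mathcal I$ is an open interval. Complex coefficients are allowed.

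Guo and Shi \cite{GS} applied to (\ref{gch}), with integer $p$, the quasi-integrability test of \cite{SF}, which rests on Dubrovin's results at order $\epsilon^4$ \cite{D}. They concluded that only $p=1$ passes. That test is made in one fixed dependent variable. One of its two conditions can be arranged by a Miura transformation \cite[Lemma 2.1]{D}, and the other then determines the second bracket, so failing the test does not exclude higher symmetries.

Other classifications concern homogeneous nonlinearities. Novikov \cite{N}, using the method of \cite{MN}, listed quadratic and cubic CH-type equations with an infinite hierarchy of quasi-local symmetries, assuming nonzero linear dispersion. Hay, Hone, Novikov and Wang \cite{HHNW} considered the right-hand sides $\alpha u^pu_x+\beta u^pu_{xxx}+\gamma u^{p-1}u_xu_{xx}+\delta u^{p-2}u_x^3$ with $\alpha p\ne0$. By a computation to order $\epsilon^{10}$, they showed that all dispersionless symmetries can be deformed only if $p=1$ or $p=2$. Arbitrary first-order densities were classified by Meshkov and Sokolov \cite{MS} for the evolution equations $u_t=\partial_x(\delta\mathcal H/\delta u)$.

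We solve the classification problem for the whole class (\ref{main}), and we ask for only one additional symmetry. Give $\partial_x^iu$ the degree $i$. Differential polynomials will have coefficients analytic in $u$ on some subinterval of $\mathcal I$.

\begin{Definition}
A formal symmetry of (\ref{main}) is a commuting flow $u_\tau=\sum_{j\ge0}\epsilon^jZ_j$, where $Z_j$ is a differential polynomial of degree $j+1$. It is trivial if it is a linear combination of $u_x$ and $u_t$. A formal conservation law is a conserved functional $\int\sum_{j\ge0}\epsilon^j\rho_j\,dx$ with $\deg\rho_j=j$. It is trivial if its density is a linear combination of $1$, $u$, $u^2+\epsilon^2u_x^2$, $h$ and a total derivative.
\end{Definition}

No convergence is required. Local and quasi-local conservation laws that are analytic near a constant solution are therefore included, and so are such symmetries if they vanish on constants. Two densities are called equivalent if they differ by $c_0+c_1u+b(u)y$. They then define the same equation.

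\begin{Theorem}\label{thm}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Equation (\ref{main}) has a nontrivial formal symmetry.
\item[(b)] Equation (\ref{main}) has a nontrivial formal conservation law.
\item[(c)] The density $h$ is equivalent to one of
\begin{align*}
\text{\rm(I)}\quad&\alpha\left(u^4+2u^2y^2-\tfrac13y^4\right)+\beta(u^3+uy^2)+\gamma u^2+\eta(u^2+y^2),\\
\text{\rm(II)}\quad&\alpha(2u\pm y)^3+\beta(2u\pm y)^2+\eta(u^2+y^2),\qquad\alpha\neq0,\\
\text{\rm(III)}\quad&F(u\pm y),
\end{align*}
where $\alpha,\beta,\gamma,\eta$ are constants and $F$ is an analytic function.
\end{itemize}
\end{Theorem}

The equations in the list are known, and the new assertion is that there are no others. Type (I) combines the CH and modified CH equations with linear dispersion \cite{F,OR,QXL}. Type (II) is the Degasperis-Procesi equation \cite{DHH} for $2u\pm\epsilon u_x$, and appears in \cite{N}. Type (III) is $w_t=F''(w)w_x$ for $w=u\pm\epsilon u_x$.

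We call (\ref{main}) formally bi-Hamiltonian if it is also Hamiltonian for a second bracket, compatible with the first to all orders in $\epsilon$, which deforms
\[
\{u(x),u(x')\}_2=q(u)\delta'(x-x')+\tfrac12q'(u)u_x\delta(x-x'),\qquad q'\not\equiv0,
\]
in the sense of \cite{D}.

\begin{Corollary}\label{cor1}
If (\ref{main}) is formally bi-Hamiltonian, then $h$ is of type (I), (II) or (III).
\end{Corollary}

\begin{Corollary}\label{cor2}
For every $p\in\C\setminus\{0,1\}$, all formal symmetries and conservation laws of (\ref{gch}) on $u>0$ are trivial, and the equation is not formally bi-Hamiltonian.
\end{Corollary}

The proof starts from the principle of Zakharov and Schulman that an additional integral forces resonant amplitudes to vanish \cite{ZS}; see also \cite{ZOOC}. We evaluate these amplitudes with two wave numbers at poles of the dispersion law, where most of their terms disappear. When there is no linear dispersion this principle does not apply, and we study instead the singularities of the symbol of the linearized symmetry.

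\section{Preliminaries}

The power of $\epsilon$ in each term is fixed by its degree, so we put $\epsilon=1$ and work with series graded by degree. Write $\partial=\partial_x$ and $u_i=\partial^iu$. Equation (\ref{main}) becomes
\[
u_t=X=P(\partial)\frac{\delta\mathcal H}{\delta u},\qquad P(k)=\frac{k}{1-k^2}.
\]
For a series $A$, let $D_A=\sum(\partial^iA)\,\partial/\partial u_i$ and $A_*=\sum(\partial A/\partial u_i)\partial^i$. The commutator $[A,B]=D_AB-D_BA$ satisfies
\begin{equation}\label{lin}
[A,B]_*=\nabla_AB_*-D_BA_*,\qquad \nabla_AT:=D_AT+T\circ A_*-A_*\circ T.
\end{equation}
In a Taylor expansion at a constant $u=a$, the \emph{order} of a monomial is its number of factors $u-a,u_1,u_2,\dots$. The commutator adds degrees, and takes orders $i,j$ to $i+j-1$.

We first record three known facts. Let $L=D_{uu_1}-u\partial$, so that $Lu=0$ and
\[
Lu_i=\sum_{j=1}^i\binom iju_ju_{i+1-j}.
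\]
Assign the weights $\wt u=0$, $\wt u_1=1$ and $\wt u_i=i+1$ for $i\ge2$. For a monomial $M$,
\begin{equation}\label{tri}
LM=\wt(M)\,u_1M+(\text{monomials with the same power of $u_1$ as $M$}).
\end{equation}

\begin{Lemma}[cf.\ \cite{LZ}]\label{hopf}
If $\psi'\not\equiv0$, then $u_t=\psi(u)u_1$ has no nonzero homogeneous symmetry of degree at least $2$.
\end{Lemma}
\begin{proof}
Taking $\psi(u)$ locally as the unknown, we may assume $\psi=u$. The condition is then $(L-u_1)Z=0$. By (\ref{tri}), the monomials of $Z$ with the highest power of $u_1$ have weight $1$, hence degree $1$.
\end{proof}

\begin{Lemma}[\cite{MSS}]\label{mss}
Let $A,B$ be commuting differential polynomials with highest derivatives $u_N,u_{N'}$, where $2\le N<N'$. Then $(\partial A/\partial u_N)^{-1/N}$ is a conserved density of $u_t=A$.
\end{Lemma}

\begin{Lemma}[\cite{G,DMS}]\label{darboux}
A formal Poisson operator with leading term $Q(u)\partial+\frac12Q'(u)u_1$, $Q\ne0$, is reduced to $\partial$ by a substitution $\tilde u=\int Q^{-1/2}du+(\text{terms of positive degree})$.
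\end{Lemma}

We now define the amplitudes. Replacing $h$ by an equivalent density, write
\[
h=f(u)+\tfrac12g(u)y^2+\tfrac16r(u)y^3+\tfrac1{24}s(u)y^4+\cdots,\qquad \mu=f''-g.
\]
Fix $a\in\mathcal I$ and evaluate these functions there. The linear part of $X$ has the symbol $\omega(k)=gk+\mu P(k)$. Let $e_j$ be the elementary symmetric polynomials in $k_1,\dots,k_n$. On the hyperplane $e_1=0$, the $n$th variation of $\mathcal H$ has the symbol
\begin{equation}\label{V}
V_n=\prod_{i=1}^n(\partial_u+k_i\partial_y)h\,\Big|_{(a,0)}=\sum_je_j\,\partial_u^{n-j}\partial_y^jh(a,0).
\end{equation}
In particular, $V_3=f'''+g'e_2+re_3$ and $V_4=f^{(4)}+g''e_2+r'e_3+se_4$. Put
\[
R_n=\prod_{i=1}^n(1-k_i^2)\sum_{i=1}^nP(k_i),\qquad \Sigma_n=\{k\in\C^n:e_1=R_n=0\}.
\]

\begin{Lemma}\label{irr}
Let $n\ge5$. On $e_1=0$, the polynomial $R_n$ has degree $2$ in $e_2,\dots,e_n$. Both $R_n$ and its lowest homogeneous part $3e_3$ are irreducible in $\C[k_1,\dots,k_{n-1}]$.
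\end{Lemma}
\begin{proof}
Adding the logarithmic derivatives of $\prod(1+zk_i)=\sum e_jz^j$ at $z=1$ and $z=-1$ gives
\[
R_n=\sum_{j\ \rm even}e_j\sum_{j\ \rm odd}je_j-\sum_{j\ \rm even}je_j\sum_{j\ \rm odd}e_j.
\]
For $n\geq5$ the four sums are independent affine functions of $e_2,\dots,e_n$. Thus $R_n$ is an irreducible quadric in these variables.

The cubic $3e_3=\sum k_i^3$ in $\mathbb P^{n-2}$ is singular only where all $k_i^2$ are equal, which is a finite set. A reducible cubic would have a singular set of dimension at least $n-4\ge1$. Hence $e_3$ is irreducible.

It follows that exactly one irreducible factor of $R_n$ vanishes at $k=0$, and it is simple. Normalize its lowest part to be $3e_3$. Every permutation of the $k_i$ then fixes it. This factor and its cofactor are therefore polynomials in $e_2,\dots,e_n$, so the cofactor is constant.
\end{proof}

Assume $\mu(a)\ne0$. Let $[n]=\{1,\dots,n\}$. For a set $I$ of indices, put $k_I=\sum_{i\in I}k_i$ and $\Omega_I=\sum_{i\in I}\omega(k_i)-\omega(k_I)$. For $|I|\ge2$, put
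\begin{equation}\label{G}
G_I=\frac{P(k_I)}{\Omega_I}=\frac{k_I\prod_{i\in I}(1-k_i^2)}{\mu R_I},\qquad R_I=R_{|I|+1}\big((k_i)_{i\in I},-k_I\big).
\end{equation}
For example,
\begin{equation}\label{G12}
G_{12}=-\frac{(1-k_1^2)(1-k_2^2)}{\mu k_1k_2(3-k_1^2-k_1k_2-k_2^2)}.
\end{equation}
Define rational functions by $\xi_{\{i\}}=1$ and
\[
\xi_I=G_IJ_I,\qquad J_I=\sum V_{j+1}(k_{I_1},\dots,k_{I_j},-k_I)\,\xi_{I_1}\cdots\xi_{I_j},
\]
where the sum runs over unordered partitions of $I$ into $j\ge2$ blocks. The $n$-wave amplitude is $A_n=J_{[n-1]}$.

For $n\ge5$ and $\sigma,\sigma'\in\{\pm1\}$, the affine space
\[
\Pi=\{e_1=0,\ k_{n-1}=\sigma,\ k_n=\sigma'\}
\]
lies in $\Sigma_n$. No denominator $R_I$ occurring in $A_n$ vanishes identically on $\Pi$. Indeed, $I\subset[n-1]$ and $2\le|I|\le n-2$. When one $k_i$ with $i\in I$ equals $\pm1$,
\[
R_I=\pm(1-k_I^2)\prod_{j\in I\setminus\{i\}}(1-k_j^2).
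\]
Take $i=n-1$ if $n-1\in I$, and otherwise set any one $k_i$, $i\in I$, equal to $1$. The product is then generically nonzero. Thus $A_n$ restricts to a rational function on $\Pi$, and also on $\Sigma_n$.

\begin{Lemma}\label{amp}
Suppose that $\mu(a)\ne0$ and that a nontrivial formal symmetry $Z$ is defined near $a$. Then $A_n=0$ on $\Sigma_n$ for all $n\ge5$.
\end{Lemma}
\begin{proof}
Let $\varphi\in k\C[[k]]$ be the symbol of the linear part of $Z$ at $a$. Subtracting a trivial symmetry, we remove its terms in $k$ and $k^3$. Suppose $\varphi=0$. The part of $Z$ of lowest order $j\ge2$ commutes with the linear part of $X$, so its symbol is annihilated by $\Omega_{[j]}\ne0$. This is impossible. Hence $\varphi$ starts with a power $k^d$, where $d\ne1,3$.

The ring $\C[[k_1,\dots,k_{n-1}]]/(R_n)$ is a domain, because the lowest part of $R_n$ is irreducible. By Lemma \ref{irr} and Krull's intersection theorem, its field of fractions $\mathbb K$ contains the function field of $\Sigma_n$. We claim that
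\[
\Phi=\sum_{i<n}\varphi(k_i)-\varphi(-k_n)
\]
is nonzero in $\mathbb K$. Otherwise $\sum_{i<n}k_i^d-(-k_n)^d$ would vanish wherever $\sum k_i=\sum k_i^3=0$. For even $d$ this fails at $(1,-1,0,\dots,0)$. For odd $d\ge5$ it fails at $(1,5,-7,-8,9,0,\dots,0)$, since $9^d>7^d+8^d$.

We now use nilpotent wave amplitudes, as in \cite{RS}. On $\mathbb K[\theta_1,\dots,\theta_{n-1}]/(\theta_i^2)$, define commuting derivations by
\[
\partial\theta_i=k_i\theta_i,\qquad\partial_t\theta_i=\omega(k_i)\theta_i,\qquad\partial_\tau\theta_i=\varphi(k_i)\theta_i.
\]
Let $\theta_I=\prod_{i\in I}\theta_i$ and $U=a+\sum\xi_I\theta_I$, summed over the nonempty proper subsets of $[n-1]$. Both $X[U]$ and $Z[U]$ are defined, since their coefficients are finite sums of products of the $\xi_I$ with power series in $k$. By the definition of $\xi_I$,
\[
\Xi:=\partial_tU-X[U]=P(k_n)A_n\theta_{[n-1]}.
\]
Put $\Delta=\partial_\tau U-Z[U]=\sum\Delta_I\theta_I$. Since $[X,Z]=0$,
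\[
\partial_t\Delta-X_*\Delta=\partial_\tau\Xi-Z_*\Xi=\Phi\,\Xi.
\]
We have $\Delta_I=0$ for $|I|\le1$. Inductively $\Omega_I\Delta_I=0$, and so $\Delta_I=0$, for every proper subset $I$. The top coefficient now reads $\Omega_{[n-1]}\Delta_{[n-1]}=\Phi P(k_n)A_n$. Its left side is zero in $\mathbb K$, so $A_n=0$.
\end{proof}

On the space $k_1+\dots+k_\ell=-\sigma-\sigma'$, define
\[
B_\ell^{\sigma,\sigma'}=\sum V_{j+2}(k_{I_1},\dots,k_{I_j},\sigma,\sigma')\,\xi_{I_1}\cdots\xi_{I_j},
\]
summed over the partitions of $[\ell]$ into $j\ge1$ blocks. We use this for $\ell\ge3$, and for $\ell=2$ when $\sigma=\sigma'$.

\begin{Lemma}\label{pole}
Under the hypotheses of Lemma \ref{amp}, $B_\ell^{\sigma,\sigma'}=0$ for all $\ell\ge3$.
\end{Lemma}
\begin{proof}
Take $n=\ell+2$ and restrict the identity $A_n=0$ to $\Pi$. By (\ref{G}), $G_I$ vanishes on $\Pi$ when $n-1\in I$. Only the partitions having $\{n-1\}$ as a block survive, and their sum is $B_\ell^{\sigma,\sigma'}$.
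\end{proof}

\section{Integrability Results}

\noindent\textbf{Proof of Theorem \ref{thm}.}
A conservation law $\mathcal F$ generates the symmetry $P(\partial)\,\delta\mathcal F/\delta u$, which is trivial exactly when $\mathcal F$ is. Thus (b) implies (a). Step 1 shows that (c) implies (b). The other steps show that (a) implies (c): Steps 2 and 3 treat $\mu\not\equiv0$, and Steps 4 to 6 treat $\mu\equiv0$. By analyticity we may shrink $\mathcal I$ whenever convenient.

\medskip\noindent\textbf{Step 1. Conservation laws for the three types.}
For type (I), put $m=u-u_2$, $v=4\alpha(u^2-u_1^2)+2\beta u+2\eta$ and $N(m)=4\alpha m^2+2\beta m+\gamma$. Then
\[
m_t=vm_x+2u_1N(m),\qquad v_x=u_1N'(m).
\]
If $N\equiv0$, the density is also of type (III). Otherwise choose $\rho(m)$ with $\rho''=N^{-3/2}$. We have
\[
\rho_t=(v\rho)_x+u_1(2N\rho'-N'\rho),\qquad(2N\rho'-N'\rho)''=2N\rho'''+3N'\rho''=0.
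\]
Since $u_1$ and $u_1m$ are total derivatives, $\int\rho\,dx$ is conserved. The linear part of its flow is a nonzero multiple of $k(1-k^2)$, so it is nontrivial.

For type (II), put $w=2u\pm u_1$, $M=w-w_{xx}$ and $v=6\alpha w+2\beta+2\eta$. Applying $2\pm\partial$ to the equation gives
\[
M_t=\partial(4-\partial^2)(3\alpha w^2+2\beta w)+2\eta M_x=vM_x+6w_x(3\alpha M+\beta).
\]
Hence $\rho=(3\alpha M+\beta)^{1/3}$ satisfies $\rho_t=(v\rho)_x$. The linear part of its flow is a nonzero multiple of $k(1-k^2)(4-k^2)$, so it is nontrivial. In these two cases $\mu(a)$ equals $2N(a)$ and $6(6\alpha a+\beta)$ respectively. Both densities are therefore analytic wherever $\mu(a)\ne0$.

For type (III), $w=u\pm u_1$ satisfies $w_t=F''(w)w_x$, and every $\int\rho(w)dx$ is conserved.

\medskip\noindent\textbf{Step 2. The cubic and quartic terms when $\mu\ne0$.}
Assume (a), with $\mu\ne0$ on $\mathcal I$. Lemma \ref{pole} holds at every $a\in\mathcal I$. Put $\lambda=f'''-3g'$, so that $V_3=g'(3+e_2)+\lambda+re_3$.

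\smallskip\emph{Case 1: $\lambda\equiv r\equiv0$.} With $\zeta=g''+s$,
\begin{equation}\label{case1}
V_3=g'(3+e_2),\qquad V_4=g''(3+e_2-e_4)+\zeta e_4.
\end{equation}
We show that $\zeta=0$. Here $V_3(-2,1,1)=0$, and $V_4(k,k',1,1)=\zeta kk'$ when $k+k'=-2$. By (\ref{G12}),
\[
B_3^{1,1}=V_5-\frac{\zeta g'}{\mu}\sum_{\rm cyclic}k_3(k_1+k_2)\frac{(1-k_1^2)(1-k_2^2)}{k_1k_2}.
\]
The residue at $k_1=0$ is $2\zeta g'(1-k_2k_3)/\mu$. Hence $\zeta g'\equiv0$.

Suppose $\zeta\not\equiv0$. Then $g'\equiv0$, and at a suitable point $V_3=0$ and $V_4=se_4$ with $s\ne0$. So $B_4^{1,1}$ is the sum of $V_6$ and four terms of the form
\[
V_4(k_{123},k_4,1,1)\,G_{123}\,V_4(k_1,k_2,k_3,-k_{123}).
\]
Only $G_{123}$ and $G_{124}$ are singular along $k_1+k_2=0$, and the residue there is
\[
\frac{s^2}{\mu}\,k_1^2k_3k_4\sum_{i=3,4}\frac{k_i^2P(k_i)}{P'(k_1)-P'(k_i)},\qquad k_3+k_4=-2.
\]
For generic $k_3$ this has a pole at $k_1=k_3$, so it is not zero. This contradicts Lemma \ref{pole}. Thus $\zeta\equiv0$.

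\smallskip\emph{Case 2: $(\lambda,r)\ne(0,0)$ on $\mathcal I$.}
In the plane $k_1+k_2+k_3=-2\sigma$, consider the conic $k_1^2+k_1k_2+k_2^2=3$. The function $G_{12}$ has a simple pole along it, while $G_{13}$ and $G_{23}$ are regular. On the conic $P(k_1)+P(k_2)=P(k_{12})$, so $G_{123}$ is also regular and equals (\ref{G12}) evaluated at $(k_{12},k_3)$. The vanishing of the residue of $B_3^{\sigma,\sigma}$ therefore gives
\[
(\lambda-rk_1k_2k_{12})\,B_2^{\sigma,\sigma}(k_{12},k_3)=0.
\]
Neither $k_{12}$ nor $k_1k_2k_{12}$ is constant on the conic. Hence $B_2^{\sigma,\sigma}\equiv0$.

Now let $k_1+k_2=-2\sigma$ and $z=k_1k_2$. Then
\[
B_2^{\sigma,\sigma}=V_4(k_1,k_2,\sigma,\sigma)+V_3(-2\sigma,\sigma,\sigma)\,G_{12}\,V_3(k_1,k_2,2\sigma),
\]
and $G_{12}=-(z+3)/(\mu z)$. Thus, for both signs $\sigma$,
\[
\mu\big[\lambda'-2\sigma r'+(g''+s+2\sigma r')z\big]=(\lambda-2\sigma r)\,\frac{z+3}{z}\,\big[\lambda-g'+(g'+2\sigma r)z\big].
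\]
The residue at $z=0$ gives $(\lambda\pm2r)(\lambda-g')=0$, so $\lambda=g'$ on $\mathcal I$. The remaining coefficients give
\begin{equation}\label{c2}
f'''=4g',\qquad r'=0,\qquad\mu g''=3(g'^2-4r^2),\qquad s=-\tfrac23g''.
\end{equation}

Next we use $B_3^{1,-1}=0$, where $k_1+k_2+k_3=0$ and hence $\xi_{123}=0$. Put $\chi=g''-s$ and $\kappa=(\mu''-\chi)/\mu$. By (\ref{V}) and (\ref{G}),
\[
V_4(-k_3,k_3,1,-1)=\kappa\mu+\chi(1-k_3^2),\qquad\xi_{12}=-\frac{P(k_3)V_3}{\mu\sum_iP(k_i)}.
\]
Summing cyclically gives $V_5(k_1,k_2,k_3,1,-1)=\kappa V_3$. The coefficients of $1$ and $e_2$ yield
\[
\mu'''=\kappa f''',\qquad\chi'=\kappa g'.
\]
By (\ref{c2}), $\mu'=3g'$, $\chi=\frac53g''$ and $\kappa\mu=\frac43g''$. The two relations become $3g'''=4\kappa g'$ and $\frac53g'''=\kappa g'$. So $\kappa g'=0$, that is, $g'g''\equiv0$, and therefore $g''\equiv0$. Now (\ref{c2}) gives $r=\pm g'/2$ with $g'\ne0$, and
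\begin{equation}\label{case2}
V_3=\tfrac12g'(2\pm k_1)(2\pm k_2)(2\pm k_3),\qquad V_4=0.
\end{equation}

\medskip\noindent\textbf{Step 3. The higher terms when $\mu\ne0$.}
We let the amplitudes determine the higher vertices, as is customary in two-dimensional field theory \cite{Do}. Fix $a$. The symbols (\ref{case1}) with $\zeta=0$ are those of a density of type (I) for suitable $\alpha,\beta$. The symbols (\ref{case2}) are those of type (II) with $\alpha=g'/12$. In each case the two remaining constants can be chosen to match $f''(a)$ and $g(a)$. We obtain a density $h^0$ in the list with $V_j^0=V_j$ for $j=2,3,4$. By Step 1, Lemma \ref{amp} applies to $h^0$ as well as to $h$.

Let $n\ge5$ and suppose that $V_j^0=V_j$ for $2\le j<n$. Then $V_n-V_n^0=A_n-A_n^0$ vanishes on $\Sigma_n$. By Lemma \ref{irr} it is divisible by $R_n$, and the quotient is symmetric. But $V_n-V_n^0$ has degree at most $1$ in $e_2,\dots,e_n$, while $R_n$ has degree $2$. Hence $V_n=V_n^0$. By induction and (\ref{V}), $h$ is equivalent to $h^0$.

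\medskip\noindent\textbf{Step 4. The case $\mu\equiv0$, $f'''\equiv0$.}
Subtract from $h$ a multiple of $u^2+y^2$, which changes $X$ by a multiple of $u_1$. Either the result is equivalent to zero, and $h$ is of type (III), or it is equivalent to $b(u)y^{n+1}+O(y^{n+2})$ with $n\ge2$ and $b\not\equiv0$.

In the second case, translate a point with $b(a)\ne0$ to $u=0$. Rank monomials first by order and then by degree. The lowest part of $X$ is a multiple of $X_0=\partial^2(u_1^n)$, and the lowest part $Z_0$ of a symmetry commutes with $X_0$. It suffices to show that $Z_0$ is a multiple of $u_1$ or of $X_0$, for then the space of symmetries has dimension $2$.

Let $u_N$ be the highest derivative in $Z_0$. Put $A=nu_1^{n-1}$ and $C=\partial Z_0/\partial u_N$. The coefficient of $\partial^{N+2}$ in (\ref{lin}) gives
\[
NCA_x-3AC_x=\begin{cases}D_{Z_0}A,&N=1,\\0,&N\ge2.\end{cases}
\]
For $N\geq2$, $C$ is therefore a multiple of $A^{N/3}$.
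\begin{itemize}
\item If $N=1$, then $Z_0$ is a multiple of $u^iu_1^j$, and $3C_x+(n-1)\partial Z_0/\partial u=0$. This forces $j=1$ and $i=0$.
\item If $N=2$, homogeneity in order and degree makes $Z_0$ a multiple of $u_1^lu_2$ with $l=2(n-1)/3$. By Lemma \ref{mss}, $\rho=q^{-l/2}$ with $q=u_1$ is conserved by $q_\tau=(q^lq_x)_x$. This is false, since $\frac{d}{d\tau}\int\rho\,dx=-\int\rho''q^lq_x^2\,dx$.
\item If $N=3$, subtracting a multiple of $X_0$ lowers $N$ without changing the order or degree. By the preceding cases the difference is zero.
\item If $N\ge4$, Lemma \ref{mss} says that $q^{(1-n)/3}$ is conserved by $q_t=(q^n)_{xxx}$. Put $z=q^n$ and $c=(n+2)/(3n)$. The time derivative of its integral is a nonzero multiple of $\int z^{-c}z_{xxx}\,dx=\frac12c(c+1)\int z^{-c-2}z_x^3\,dx$, which is not zero.
\end{itemize}
Thus (a) forces type (III).

\medskip
In the last two steps $\mu\equiv0$ and $f'''\not\equiv0$. By Lemma \ref{hopf}, a symmetry is determined by its part $\phi(u)u_1$ of degree $1$. A nontrivial symmetry therefore has $(\phi'/f''')'\not\equiv0$. Choose a generic point $a$ and translate it to $0$. After subtracting trivial symmetries from $Z$, subtracting a multiple of $u_1$ from $X$, and rescaling both, their parts of degree $1$ are
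\begin{equation}\label{norm}
X:\ \big(u+O(u^2)\big)u_1,\qquad Z:\ \big(u^2+O(u^3)\big)u_1.
\end{equation}
Put $\nu=r/f'''$. We identify an operator $\sum c_i\partial^i$ with its symbol $\sum c_iK^i$. A symbol is written as $\sum_MM\,t_M(K)$, where $M$ runs over monomials in $u,u_1,\dots$. Composition is given by $S\circ T=\sum_i\frac1{i!}\partial_K^iS\,\partial^iT$.

\medskip\noindent\textbf{Step 5. The case $\nu^2\not\equiv1$ is impossible.}
Write $\nu$ for $\nu(a)$, where $\nu^2\neq1$. Replace $X$ and $Z$ by their parts of lowest order, which still commute. Then
\[
X=uu_1+W,\qquad W=\tfrac12\Gamma(\partial)u_1^2,\qquad\Gamma(K)=\frac{K(1-\nu K)}{1-K^2}.
\]
By Lemma \ref{hopf} and (\ref{norm}), $Z=u^2u_1+\cdots$ is cubic. Since $\partial X/\partial u=u_1$, the series $\partial Z/\partial u$ is a symmetry, and by Lemma \ref{hopf} it equals $2X$. Hence $Z=u^2u_1+2uW+\tilde Z$, where $\tilde Z$ depends only on $u_1,u_2,\dots$.

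Write $\tilde Z_*=\sum Mt_M(K)$, with $M=u_iu_j$, $i,j\ge1$, and $t_M\in\C[[K]]$. By (\ref{lin}),
\begin{equation}\label{zc}
\nabla_XZ_*=D_ZX_*,\qquad X_*=uK+u_1+\sum_{i\ge0}\frac{u_{i+1}}{i!}K\Gamma^{(i)}(K).
\end{equation}
Apart from the $t_M$, all functions of $K$ here are rational with poles only at $\pm1$. Moreover,
\[
\nabla_X(Mt)=(LM)\,t+u_1M\,Kt'+(\text{monomials of higher degree}).
\]
List the $M$ by increasing degree and, within a degree, by decreasing power of $u_1$. By (\ref{tri}), the coefficient of $u_1M$ in (\ref{zc}) expresses
\begin{equation}\label{ode}
Kt_M'+\wt(M)\,t_M
\end{equation}
through finitely many earlier coefficients and their derivatives. By induction, every $t_M$ converges near $0$ and continues analytically along all paths in $\C\setminus\{0,\pm1\}$. Continue to the ray $K>1$ through the upper and through the lower half-plane. The difference $\mathcal R=\sum Mr_M(K)$ of the two continuations satisfies $\nabla_X\mathcal R=0$.

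We show that $\mathcal R\ne0$. Let $t=t_{u_1^2}$ and $\psi=1+K\Gamma$. Modulo $u_2,u_3,\dots$,
\[
X_*=uK+u_1\psi,\qquad Z_*=u^2K+2uu_1\psi+u_1^2t,\qquad Z=u^2u_1+z_0u_1^3,
\]
with a constant $z_0$. The term $u_2K\Gamma'$ of $X_*$ contributes $2u_1^3K\Gamma'$ to $D_ZX_*$. The coefficient of $u_1^3$ in (\ref{zc}) is therefore
\[
Kt'+2t=2\psi\psi'+K\psi''+2K\Gamma'+z_0K.
\]
Multiplying by $K$ and integrating by parts, we find
\[
\operatorname*{Res}_{K=1}(K^2t)'=\operatorname*{Res}_{K=1}\left(-K^2\Gamma^2-4K\Gamma\right)=\tfrac54(1-\nu^2)\ne0.
\]
After rescaling $\mathcal R$, we thus have $r_{u_1^2}=K^{-2}$.

As $K\to\infty$, $X_*=vK+O(1)$ coefficientwise, where $v=u+\nu u_1$. Consider the functions $cK^{-2}+K^{-3}E$, where $E$ is a polynomial in $\log K$ with coefficients holomorphic at infinity. The operator $\nabla_X$ preserves symbols with coefficients in this class. For $M\ne u_1^2$ we have $\wt(M)\ge4$, so solving for $r_M$ by (\ref{ode}) also stays in this class. By induction all $r_M$ belong to it. The coefficient $\varrho=u_1^2+\cdots$ of $K^{-2}$ in $\mathcal R$ then satisfies
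\begin{equation}\label{rho}
D_X\varrho=v\varrho_x+2v_x\varrho.
\end{equation}

It remains to see that (\ref{rho}) has no such solution. Put $c=1-\nu^2$ and use $v$ as the dependent variable. Then $v_t=vv_1+T$, where
\[
T=\tfrac c2P(\partial)\big[(1+\nu\partial)^{-1}v_1\big]^2=cv_1v_2-c\nu\,\partial(v_1v_2)+\cdots.
\]
With $L$ now acting on $v$, (\ref{rho}) reads $(L-2v_1)\varrho=-D_T\varrho$. The component $\varrho_d$ of degree $d$ is quadratic in $v_1,v_2,\dots$, and $\varrho_2=v_1^2$. Degrees $4$ and $5$ of the equation give $\varrho_3=0$ and $\varrho_4=-\frac23cv_1v_3$. For $\varrho_5=a_1v_1v_4+a_2v_2v_3$, degree $6$ gives
\[
4a_1v_1^2v_4+(10a_1+5a_2)v_1v_2v_3+3a_2v_2^3=2c\nu\,(v_1^2v_4+3v_1v_2v_3).
\]
This forces $c\nu=0$. So $\nu=0$, $c=1$ and $T=(1+\partial^2+\cdots)(v_1v_2)$.

Finally let $\varrho_6=b_1v_1v_5+b_2v_2v_4+b_3v_3^2$. The coefficients of $v_1^2v_5$, $v_1v_2v_4$, $v_1v_3^2$ and $v_2^2v_3$ give
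\[
5b_1=-\tfrac43,\quad15b_1+6b_2=-\tfrac{16}3,\quad10b_1+6b_3=-\tfrac{10}3,\quad10b_2+6b_3=\tfrac23.
\]
The first three equations yield $b_2=-\frac29$ and $b_3=-\frac19$, which contradict the fourth.

\medskip\noindent\textbf{Step 6. The case $\nu^2\equiv1$.}
By the reflection $(x,t)\mapsto(-x,-t)$ we may assume $\nu\equiv1$. Suppose that $h$ is not of type (III). Then it is equivalent to $f(u+y)+c(u)y^{n+2}+O(y^{n+3})$ with $n\ge2$, and we may choose $a$ with $c(a)\ne0$. In the variable $w=u+u_1$, the flow $X$ is its part of degree $1$ plus a remainder. The part of lowest order of this remainder is a nonzero multiple of
\[
Y=\tfrac1{n+1}\,\partial^2(1-\partial)^{-1}q^{n+1},\qquad q=(1+\partial)^{-1}w_1.
\]
Let $\tilde Z$ be the sum of the terms of $Z$ of degree at least $2$. Since $Y$ has order $n+1\geq3$, a lowest part of $\tilde Z$ of order below $n+2$ would commute with $ww_1$. Lemma \ref{hopf} excludes this. The terms of order $n+3$ in $[X,Z]=0$ then give a series $Q$ of order $n+2$ such that
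\begin{equation}\label{first}
[ww_1,Q]=[w^2w_1,Y].
\end{equation}

Write $D_2,\nabla_2$ and $D_3,\nabla_3$ for the operators attached to $ww_1$ and $w^2w_1$. Let $\equiv$ denote equality modulo symbols all of whose coefficients $t_M$ are polynomials. By (\ref{lin}) and (\ref{first}), $\nabla_2Q_*\equiv\nabla_3Y_*$. If $(2-\partial)V=q^n$, then
\[
(1-\partial)^{-1}\circ q^n\circ(1+\partial)^{-1}=(1-\partial)^{-1}\circ V+V\circ(1+\partial)^{-1}.
\]
Hence $Y_*\equiv Y^++b\varpi$, where $Y^+$ has rational coefficients with poles only at $K=1$, $\varpi=(1+K)^{-1}$, and
\[
b=-(1-\partial)^2V=-\tfrac12w_1^n+\tfrac54n\,w_1^{n-1}w_2+\cdots.
\]

Put $\Lambda=L-w_1$, $L_2=D_3-2wD_2+w^2\partial$ and $\delta T=T\circ w-wT$. Since $K\varpi\equiv-\varpi$, every series $c$ satisfies
\begin{align*}
\nabla_2(c\varpi)&\equiv(\Lambda c)\varpi-\delta(c\varpi),\\
\nabla_3(c\varpi)&\equiv(L_2c)\varpi+2w\nabla_2(c\varpi)-\delta^2(c\varpi).
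\end{align*}
The derivation $\nabla_2$ annihilates $w$, so it commutes with $\delta$ and with multiplication by $w$. Using the first formula twice in the second gives
\[
\nabla_3(b\varpi)\equiv S\varpi+\nabla_2\big(2wb\varpi+\delta(b\varpi)+(\Lambda b)\varpi\big),\qquad S=L_2b-\Lambda^2b.
\]
Since $L_2w_1=0$, $L_2w_2=2w_1^3$ and $\Lambda w_1^j=(j-1)w_1^{j+1}$,
\begin{equation}\label{S}
S=\tfrac12n(n+4)\,w_1^{n+2}+(\text{terms of higher degree}).
\end{equation}
We have obtained a symbol $T$ of order $n+1$, with coefficients in $\C[[K]]$, such that
\begin{equation}\label{red}
\nabla_2T\equiv S\varpi+\nabla_3Y^+.
\end{equation}

We now compare high Taylor coefficients in $K$. Since $\nabla_2(cK^j)=(\Lambda c)K^j+\delta(cK^{j+1})$, we may set the undifferentiated $w$ equal to zero. Fix a large integer $d$. Let $c_j$ be the part of degree $j$ of the coefficient of $K^{d-j}$ in $T$, and let $S_l$ be the part of degree $l$ of $S$. For $n+2\le l\le2n+4$, (\ref{red}) gives
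\begin{equation}\label{sys}
\Lambda c_{l-1}+\sum_{i\ge1}\binom{d+1-l+i}{i}w_ic_{l-i}=(-1)^{d+1-l}S_l+S_l^+(d).
\end{equation}
Here $S_l^+(d)$ is a polynomial in $d$, because $\nabla_3Y^+$ has poles only at $K=1$.

This is a finite linear system whose matrix is polynomial in $d$. It is solvable for all large even $d$ and for all large odd $d$. Each of the two right-hand sides therefore lies in the column space over $\C(d)$. Subtracting them, we get a solution over $\C(d)$ with right-hand side $(-1)^lS_l$.

In this solution put $c_j=d^{\,j-n-2}\hat c_j$, and divide the $l$th equation by $d^{\,l-n-2}$. As $d\to\infty$, the matrix tends to that of $\hat c\mapsto\big(\sum_iw_i\hat c_{l-i}/i!\big)_l$. This map is injective, being triangular with multiplication by $w_1$ on the diagonal. Hence the $\hat c_j$ converge. By (\ref{S}), the sum $\hat c$ of their limits satisfies
\[
\Big(\sum_{i\ge1}\frac{w_i}{i!}\Big)\hat c=\pm\tfrac12n(n+4)\,w_1^{n+2}
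\]
modulo terms of degree above $2n+4$. Set $w_i=0$ for $i\ge3$. Monomials of order $n+2$ in $w_1,w_2$ have degree at most $2n+4$, so the identity becomes exact. It says that $w_1+\frac12w_2$ divides $w_1^{n+2}$, which is absurd. Thus $h$ is of type (III), and Theorem \ref{thm} is proved.\hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{cor1}.}
Let $P_1,P_2$ be the two Poisson operators. On a small interval, take any constant $z$ outside the range of $q$. By Lemma \ref{darboux}, $P_2-zP_1$ becomes $\partial$ in a variable $\tilde u=\int(q-z)^{-1/2}du+\cdots$. The flow $\tilde u_t=\tilde X$ preserves this operator, so $\tilde X_*\partial+\partial\tilde X_*^\dagger=0$. Applying this identity to $1$ shows that the variational derivative of $\tilde X$ is constant. The constant is zero because $\tilde X$ has positive degree. Hence $\int\tilde u\,dx$ is conserved. As $z$ varies, the functions $(q-z)^{-1/2}$ span an infinite-dimensional space, so statement (b) of Theorem \ref{thm} holds.\hfill$\square$

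\medskip\noindent\textbf{Proof of Corollary \ref{cor2}.}
For (\ref{gch}), $h_{yy}=u^p$ does not depend on $y$. This excludes type (II). In type (I) it forces $\alpha=0$, so $u^p$ is affine, and in type (III) it forces $u^p$ to be constant. Hence $h$ is in the list only for $p=0$ or $p=1$. Theorem \ref{thm} and Corollary \ref{cor1} give the result.\hfill$\square$

\section{Data Availability}
This work is theoretical and involves no data.

\end{document}
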